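\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}

\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\gr}{\mathrm{gr}}

\begin{document}

\title{Exchange Operations over Labeled Matroid Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a labeled basis of a matroid of rank $r$, the elements carry the labels $1,\ldots,r$. An exchange replaces one element of the basis and passes its label to the new element.
Lubiw and Pathak asked how many exchanges are needed, in the worst case, to turn one labeled basis into another whenever this is possible. They proved upper bounds of $O(r^{1.5})$ in general and $O(r\log r)$ for graphic matroids.
We show that the answer is $\Theta(r)$ in both cases.
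The proof adapts a leaf-removal scheme for plane spanning trees, which yields a basis with a fundamental graph of logarithmic diameter in every connected matroid.
We also show that the distance between two given labeled bases can be approximated within a constant factor in polynomial time, and that it is NP-hard to approximate within some smaller constant factor.
\end{abstract}

\section{Introduction}
\label{sec:intro}

For a matroid $M$ of rank $r$ on a finite ground set $E$, any basis can be turned into any other by replacing at most $r$ elements, one at a time. We consider the version of this process in which every element must also end up in a prescribed position.

\paragraph{Labeled Bases.}
A \emph{labeled basis} (or \emph{ordered basis}) is a pair $(B,\lambda)$, where $B$ is a basis and $\lambda:B\rightarrow\{1,\ldots,r\}$ is a bijection.
If $b\in B$ and $e\in E\setminus B$ are such that $B-b+e$ is a basis, then an \textbf{exchange} replaces $b$ by $e$ and gives $e$ the label of $b$. All other labels stay in place.
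In a connected graph, for example, the labeled bases of the graphic matroid are the edge-labeled spanning trees.

\paragraph{Transition Graphs.}
Exchanges are reversible, so they define an undirected \emph{transition graph} $\mathcal{G}^L(M)$ on the labeled bases of $M$. We write $\dist$ for the distance in this graph.
Two labeled bases are at finite distance if and only if they place each label in the same connected component of $M$~\cite{LP16}.
Let $f(r)$ be the largest finite distance in $\mathcal{G}^L(M)$ over all matroids $M$ of rank $r$, and let $f^{\gr}(r)$ be the same quantity for graphic matroids.

\paragraph{Organization.}
Section~\ref{ssec:results} states our results and compares them with the previous bounds, and Section~\ref{ssec:previous} discusses related problems.
In Section~\ref{sec:fundamental}, we construct bases whose fundamental graphs have logarithmic diameter.
We determine the growth rate of $f(r)$ in Section~\ref{sec:diameter}, and treat the distance between two given bases in Section~\ref{sec:distance}.
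Section~\ref{sec:conclusion} lists open problems.

\subsection{Contributions and Related Previous Results}
\label{ssec:results}

Table~\ref{tbl:bounds} shows the old and new bounds.

\begin{table}[htbp]
\centering
\def\arraystretch{1.15}
\begin{tabular}{|l|l|l|l|}
\hline
Matroids & Lower Bd. & Previous Upper Bd. & New Upper Bd.\\
\hline\hline
Graphic & $2r-1$ [Prop.~\ref{pro:lower}] & $O(r\log r)$~\cite{LP16} & $O(r)$ [Thm.~\ref{thm:main}]\\
\hline
General & $2r-1$ & $O(r^{1.5})$~\cite{LP16} & $O(r)$ [Thm.~\ref{thm:main}]\\
\hline
\end{tabular}
\caption{Bounds on the largest finite distance between labeled bases of rank $r$.}
\label{tbl:bounds}
\end{table}

\paragraph{Diameter.}
Hernando et al.~\cite{HHMR03} characterized the components of $\mathcal{G}^L(M)$ for graphic matroids. Lubiw and Pathak~\cite{LP16} extended the characterization to all matroids, asked for the worst-case number of exchanges, and proved the upper bounds in Table~\ref{tbl:bounds}. To our knowledge, neither bound has been improved since.
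We settle their question up to a constant factor: $f(r)$ and $f^{\gr}(r)$ are both in $\Theta(r)$ (Proposition~\ref{pro:lower} and Theorem~\ref{thm:main}).

\paragraph{Fundamental Graphs.}
Our starting point is a scheme that Nichols, Pilz, T\'oth, and Zehmakan~\cite[Sec.~4.2]{NPTZ20} used for plane spanning trees. Local operations on the non-branching parts of a tree turn a constant fraction of its vertices into leaves that do not obstruct later operations. Setting these leaves aside and repeating produces a tree of logarithmic diameter. They trace the reduction step back to simultaneous flips~\cite{BCGMW07,GHNPU03}, and it is also akin to parallel tree contraction~\cite{MR85}. For labeled edges, they use structures of logarithmic diameter to transpose two labels in logarithmically many steps~\cite[Secs.~5.3--5.4]{NPTZ20}.

We carry the scheme over to spanning trees of the fundamental graph of a basis. It shows that every connected matroid with $n$ elements has a basis whose fundamental graph has diameter $O(\log n)$ (Theorem~\ref{thm:shallow}). Lubiw and Pathak proved such a bound for graphic matroids by a different method.

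\paragraph{Moving Labels in Blocks.}
Transposing the labels one pair at a time would now give $f(r)=O(r\log r)$. To remove the logarithm, we use a theorem of Lemos and Oxley~\cite{LO01} to find a \emph{hub}: a set of at least $\sqrt r$ basis elements among which any two labels can be transposed in $O(1)$ steps.
The other basis elements are split into blocks of size $\Theta(\log r)$. Thanks to the logarithmic diameter, all labels of a block can be moved to the hub in $O(\log r)$ steps in total.
The hub then acts like the internal memory in the input/output model of Aggarwal and Vitter~\cite{AV88}, and five passes over the blocks realize any permutation.

\paragraph{Distance.}
Applied to a suitable minor, the linear bound becomes tight for every pair of labeled bases: two labelings of one basis have distance proportional to the size of a minimum Steiner forest in the fundamental graph. This yields a constant-factor approximation of the distance (Theorem~\ref{thm:approx}). We also prove that the distance is NP-hard to approximate within some constant factor, even for binary matroids (Theorem~\ref{thm:hard}).

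\subsection{Further Related Work}
\label{ssec:previous}

In geometric settings, labels often cost a logarithmic factor. The flip graph of a convex $n$-gon has linear diameter, but with edge labels the diameter is $\Theta(n\log n)$~\cite{BLPV18}. The same holds for edge slides over plane spanning trees on $n$ points in convex position~\cite{NPTZ20}. Both lower bounds rest on a counting argument of Sleator, Tarjan, and Thurston~\cite{STT92}, which applies to local operations on graphs of bounded degree. An exchange inside a large circuit is not local in this sense.
For edge-labeled triangulations of arbitrary point sets, Lubiw, Mas\'arov\'a, and Wagner~\cite{LMW19} characterized the components of the flip graph, in analogy with the matroid case.

A different line of research concerns symmetric exchanges between two unlabeled bases. For regular matroids, B\'erczi, M\'atrav\"olgyi, and Schwarcz~\cite{BMS24} obtained a quadratic bound in that setting.

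\section{Fundamental Graphs}
\label{sec:fundamental}

\subsection{Exchanges and Transpositions}

The \emph{fundamental graph} $F(B)$ of a basis $B$ is the bipartite graph on $E$ in which $b\in B$ and $e\notin B$ are adjacent if $B-b+e$ is a basis. We denote the neighborhood of $x$ in $F(B)$ by $N_B(x)$, and the subgraph induced by $U\subseteq E$ by $F(B)[U]$. We use three standard facts; see~\cite{Oxley11}.

\begin{itemize}\itemsep 0pt
\item[(F1)] For $e\notin B$, the set $N_B(e)+e$ is the unique circuit in $B+e$. For $b\in B$, the set $N_B(b)+b$ is the unique cocircuit disjoint from $B-b$.
\item[(F2)] The components of $F(B)$ are the components of $M$. In particular, a label never leaves its component.
\item[(F3)] For $U\subseteq E$, let $M[B,U]$ be the minor on $U$ obtained by contracting $B\setminus U$ and deleting the other elements outside $U$. Its bases are the sets $A\subseteq U$ for which $B'=A\cup(B\setminus U)$ is a basis of $M$. The fundamental graph of $A$ in this minor is $F(B')[U]$.
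\end{itemize}

By (F3), the sequences of exchanges in $M[B,U]$ that start at $B\cap U$ are exactly the sequences in $M$ that start at $B$ and involve only elements of $U$.
The next lemma is the usual pivot rule. We include the short proof.

\begin{lemma}\label{lem:pivot}
Let $be$ be an edge of $F(B)$ with $b\in B$, and let $B'=B-b+e$.
\begin{itemize}\itemsep 0pt
\item[(a)] If $x\notin\{b,e\}$ is adjacent to neither $b$ nor $e$ in $F(B)$, then $N_{B'}(x)=N_B(x)$.
\item[(b)] $N_{B'}(b)=N_B(e)-b+e$ and $N_{B'}(e)=N_B(b)-e+b$.
\item[(c)] If $(b',e,b,e')$ is an induced path in $F(B)$, then $b'e'$ is an edge of $F(B')$.
\end{itemize}
\end{lemma}
\begin{proof}
In (a), the set $N_B(x)+x$ is either a circuit in $B'+x$ or a cocircuit disjoint from $B'-x$, so (F1) applies. Part (b) follows from (F1), since $B'+b=B+e$ and $B'-e=B-b$.
If (c) fails, then $B'-b'$ spans $e'$. The circuit $N_B(e')+e'$ contains $b$ and avoids $b'$, so $B'-b'$ spans $b$ as well. But $B'-b'+b=B-b'+e$ is a basis, a contradiction.
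\end{proof}

Parts (a) and (c) immediately give the following shortcut rule, which is familiar from augmenting paths in matroid intersection.

\begin{lemma}\label{lem:shorten}
Let $(v_0,v_1,\ldots,v_k)$, $k\geq 3$, be an induced path in $F(B)$. After the exchange of $v_1$ and $v_2$, the sequence $(v_0,v_3,v_4,\ldots,v_k)$ is an induced path in the new fundamental graph.
\end{lemma}

To \emph{transpose} two elements of a basis means to swap their labels by a sequence of exchanges that restores the basis and all other labels.

\begin{lemma}[Lubiw and Pathak~\cite{LP16}]\label{lem:transpose}
Two elements of $B$ at distance $2k\geq 2$ in $F(B)$ can be transposed with $6k-3$ exchanges.
\end{lemma}
\begin{proof}
If $x,y\in B$ have a common neighbor $e$, then the sequence of bases $B$, $B-x+e$, $B-y+e$, $B$ transposes them. A transposition at distance $2k$ is a product of $2k-1$ transpositions of this kind.
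\end{proof}

\subsection{Bases of Logarithmic Diameter}

We first show that a constant fraction of the elements can be made leaves. The first half of the argument is a standard local improvement for spanning trees with many leaves (cf.~\cite{KW91}). The second half uses an exchange to create leaves on a path that does not branch.

\begin{lemma}\label{lem:leaves}
Every connected matroid with $n\geq 3$ elements has a basis $B$ such that $F(B)$ has a spanning tree with more than $n/12$ leaves.
\end{lemma}
\begin{proof}
Among all bases $B$ and all spanning trees $T$ of $F(B)$, choose a pair that maximizes the number $\ell$ of leaves. Suppose that $T$ contains a path $(v_1,\ldots,v_6)$ whose vertices all have degree 2 in $T$.

Assume first that $F(B)$ has an edge $v_3w$ that is not in $T$. Since $F(B)$ is bipartite, the path from $v_3$ to $w$ in $T$ has at least three edges. It starts with $(v_3,v_2,v_1)$ or with $(v_3,v_4,v_5)$. Replace its second edge by $v_3w$. Both endpoints of the removed edge become leaves, and only $w$ can cease to be a leaf. This contradicts the choice of $T$. Hence $v_3$ has degree 2 in $F(B)$, and by symmetry so does $v_4$.
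Moreover, $v_2v_5$ is not an edge of $F(B)$, as otherwise $T+v_2v_5-v_3v_4$ would have $\ell+2$ leaves.

Now exchange $v_3$ and $v_4$. By Lemma~\ref{lem:pivot}, all elements outside $\{v_2,\ldots,v_5\}$ keep their neighborhoods, and $v_2v_4$, $v_3v_5$, and $v_2v_5$ become edges. Replace the path $(v_2,\ldots,v_5)$ in $T$ by these three edges. The result is a spanning tree of the new fundamental graph with $\ell+2$ leaves, again a contradiction.

So $T$ has no such path. It has at most $2\ell-2$ vertices of degree other than 2. They split $T$ into at most $2\ell-3$ paths, each with at most five interior vertices. Therefore $n\leq 2\ell-2+5(2\ell-3)<12\ell$.
\end{proof}

\begin{theorem}\label{thm:shallow}
Every connected matroid with $n\geq 1$ elements has a basis $B$ with $\diam(F(B))\leq 16\log_2 n$.
\end{theorem}
\begin{proof}
We use induction on $n$; the cases $n\leq 2$ are trivial. For $n\geq 3$, take a basis $B_0$ and a spanning tree as in Lemma~\ref{lem:leaves}, and let $U$ be the set of nonleaf vertices. Then $1\leq |U|<11n/12$, the graph $F(B_0)[U]$ is connected, and so is $F(B_0)[U+x]$ for every $x\notin U$.

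By (F2) and (F3), the minor $M[B_0,U]$ is connected. Let $A$ be a basis of this minor given by the induction hypothesis, and let $B=A\cup(B_0\setminus U)$. Then $F(B)[U]$ has diameter at most $16\log_2|U|$.

It remains to check that the leaves stay attached. Let $x\notin U$. Since $B$ and $B_0$ agree outside $U$, we have $M[B,U+x]=M[B_0,U+x]$, and this minor is connected. Hence $F(B)[U+x]$ is connected, and $x$ has a neighbor in $U$. As $16\log_2(12/11)>2$, we obtain
$\diam(F(B))\leq 16\log_2|U|+2\leq 16\log_2 n$.
\end{proof}

\section{Diameter}
\label{sec:diameter}

\subsection{Lower Bound}

Let $\lambda$ and $\mu$ be two labelings of the same basis $B$. A set $U\subseteq E$ is a \emph{connector} for $\lambda$ and $\mu$ if the following holds for every label $i$ with $\lambda^{-1}(i)\neq\mu^{-1}(i)$: these two elements are in $U$, and they lie in the same component of $F(B)[U]$.

\begin{lemma}\label{lem:connector}
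If $m$ exchanges turn $(B,\lambda)$ into $(B,\mu)$, then $\lambda$ and $\mu$ have a connector with at most $m$ elements.
\end{lemma}
\begin{proof}
Let $U$ be the set of elements involved in the exchanges. The sequence starts and ends at $B$, so every element of $U$ leaves the basis at least once. Hence $|U|\leq m$. The exchanges take place in $M[B,U]$, so $U$ is a connector by (F2) and (F3).
\end{proof}

\begin{propo}\label{pro:lower}
For every $r\geq 2$, some connected graphic matroid of rank $r$ has two labeled bases at distance at least $2r-1$; that is, $f(r)\geq f^{\gr}(r)\geq 2r-1$.
\end{propo}
\begin{proof}
Join a new vertex to all vertices of a path on $r$ vertices, and let $B$ consist of the $r$ new edges. Then $F(B)$ is a path on $2r-1$ vertices with both ends in $B$. If two labelings differ by swapping the labels of these ends, their only connector is $E$. Their distance is finite by Lemma~\ref{lem:transpose}, and at least $2r-1$ by Lemma~\ref{lem:connector}.
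\end{proof}

\subsection{Upper Bound}

Call a connected matroid \emph{minimal} if the deletion of any element disconnects it. A connected matroid of rank $r\geq 2$ has no coloops, so deleting elements as long as it stays connected yields a minimal matroid of rank $r$.

A minimal matroid of rank $r\geq 2$ has fewer than $2r$ elements. Indeed, start from a basis $B$ and repeatedly add a vertex of $F(B)$ that merges two or more components of the induced subgraph. After at most $r-1$ steps, this subgraph is connected. Every remaining element has a neighbor in $B$, so any one of them could be deleted.

We construct the hub from the following result.

\begin{theorem}[Lemos and Oxley~\cite{LO01}]\label{thm:LO}
Let $M$ be a connected matroid with at least two elements. If its largest circuit has $c$ elements and its largest cocircuit has $c^*$ elements, then $|E|\leq cc^*/2$.
\end{theorem}

\begin{lemma}\label{lem:hub}
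Every minimal matroid of rank $r\geq 6$ has a basis $B$ and sets $A\subseteq B$ and $Y\subseteq E\setminus B$ with the following properties.
\begin{itemize}\itemsep 0pt
\item[(H1)] $|A|\geq\sqrt r$.
\item[(H2)] In $F(B)$, all neighbors of elements of $Y$ lie in $A$. Any two elements of $A$ are at distance at most $4$ in $F(B)[A\cup Y]$.
\item[(H3)] Every element is at distance at most $16\log_2(2r)+1$ from $A$ in $F(B)$.
\end{itemize}
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:LO}, there is a circuit or cocircuit $D$ with $|D|\geq\sqrt{2r}\geq\sqrt r+1$. We first find a basis $B_0$ that satisfies (H1) and (H2).

If $D$ is a circuit, pick $e\in D$, let $Y=\{e\}$ and $A=D-e$, and extend $A$ to a basis $B_0$.

If $D$ is a cocircuit, pick $b\in D$, and let $B_0$ consist of $b$ and a basis of the hyperplane $E\setminus D$. Let $Y=D-b=N_{B_0}(b)$, and let $A$ be the set of all neighbors of elements of $Y$. Every element of $A$ is within distance 2 of $b$ in $F(B_0)[A\cup Y]$, so (H2) holds.
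We claim that every $e\in Y$ has a neighbor that is adjacent to no other element of $Y$. Otherwise all neighbors of $e$ would be connected to $b$ in $F(B_0)-e$. This graph would then be connected, contrary to the minimality of the matroid. Hence $|A|\geq|Y|\geq\sqrt r$.

Next we change the basis outside $X=A\cup Y$. Apply Theorem~\ref{thm:shallow} to each component of the minor $M[B_0,E\setminus X]$, and let $B$ be the union of $A$ and the resulting bases. By (F3), $B$ is a basis of $M$, and every component of $F(B)-X$ has diameter at most $16\log_2(2r)$.
For $y\in Y$, the circuit $N_{B_0}(y)+y$ is contained in $A+y$, so $N_B(y)=N_{B_0}(y)$, and (H2) still holds. Since $F(B)$ is connected, every component of $F(B)-X$ has a neighbor in $X$, and this neighbor is in $A$ by (H2). This proves (H3).
\end{proof}

Fix $B$, $A$, and $Y$ as in Lemma~\ref{lem:hub}. We call $A$ the \emph{hub} and the elements of $B\setminus A$ the \emph{cells}, and we put $K=\lceil 8\log_2(2r)\rceil+1$. The next lemma shows that the cost of reaching a distant cell can be shared by many cells.

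\begin{lemma}\label{lem:tour}
The cells have a linear order with the following property. Let $I$ be a set of consecutive cells, let $J\subseteq I$, and let $\zeta:J\rightarrow A$ be injective. Then $17|I|+2K$ exchanges suffice to transpose $v$ and $\zeta(v)$ for all $v\in J$.
\end{lemma}
\begin{proof}
We arrange the cells in a tree, assign a basis to every node, and then traverse a part of the tree.

\paragraph{A tree of bases.}
Every vertex of $F(B)$ outside $A$ chooses a neighbor that is closer to $A$. For a cell $v$, these choices determine a shortest path $(v_0,v_1,\ldots,v_{2k})$ from some $v_0\in A$ to $v_{2k}=v$. The path is induced, and its even-indexed vertices are in $B$. It avoids $Y$, since each odd-indexed vertex has a neighbor outside $A$.

Let $R$ be the tree on the cells and an additional root $\rho$ in which the parent of $v$ is $v_{2k-2}$ if $k\geq 2$, and $\rho$ if $k=1$. By (H3), its height is at most $K$. Define $B_\rho=B$ and
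\[
B_v=\bigl(B\setminus\{v_2,v_4,\ldots,v_{2k}\}\bigr)\cup\{v_1,v_3,\ldots,v_{2k-1}\}.
\]
Let $u$ be the parent of $v$. Applying Lemma~\ref{lem:shorten} $k-1$ times shows that $B_u$ is a basis and that $(v_0,v_{2k-1},v)$ is a path in $F(B_u)$. In particular, $B_v=B_u-v+v_{2k-1}$ arises from $B_u$ by one exchange.

The basis $B_u$ contains $A$ and avoids $Y$, so the elements of $Y$ have the same neighbors in $F(B_u)$ as in $F(B)$. By (H2), $v$ is within distance 6 of every $z\in A$ in $F(B_u)$. By Lemma~\ref{lem:transpose}, at most 15 exchanges transpose $v$ and $z$ in $B_u$.

\paragraph{Tracking the labels.}
For a labeling $\lambda$ of $B$ and a node $u$, let $\lambda^u$ be the labeling of $B_u$ produced by the exchanges along the path from $\rho$ to $u$. If $u$ and $u'$ are adjacent in $R$, then $(B_u,\lambda^u)$ and $(B_{u'},\lambda^{u'})$ differ by one exchange.
The exchanges from $\rho$ to $u$ involve neither the hub nor a child $v$ of $u$. Hence transposing $v$ and $z\in A$ in $(B_u,\lambda^u)$ yields $(B_u,\kappa^u)$, where $\kappa$ arises from $\lambda$ by swapping the labels of $v$ and $z$.

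\paragraph{The traversal.}
Order the cells by a preorder traversal of $R$. The descendants of a node, together with the node itself, are consecutive in this order. So an ancestor of a cell in $I$ is either in $I$ or an ancestor of the first cell of $I$. The subtree spanned by $\rho$ and $I$ therefore has at most $|I|+K$ edges.

Traverse this subtree depth first, from $\rho$ back to $\rho$, with one exchange per step. Just before descending to a cell $v\in J$, transpose $v$ and $\zeta(v)$. We end at $B$ with the required labeling, after at most $2(|I|+K)+15|I|$ exchanges.
\end{proof}

Our last ingredient is the classical three-stage routing lemma for switching networks; see~\cite{Benes65}.

\begin{lemma}\label{lem:route}
Let $P$ and $Q$ be finite sets. Every permutation of $P\times Q$ is a product of three permutations, of which the first and third change only the $P$-coordinate, and the second changes only the $Q$-coordinate.
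\end{lemma}
\begin{proof}
Form a bipartite multigraph on two copies of $Q$, with an edge from $y$ to $y'$ for every pair $(x,y)$ that is mapped to $(x',y')$. It is $|P|$-regular, so by K\H{o}nig's theorem it has a proper edge coloring with color set $P$. If the edge of $(x,y)$ has color $p$, use the route $(x,y)\mapsto(p,y)\mapsto(p,y')\mapsto(x',y')$.
\end{proof}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, in every matroid of rank $r$, any two labeled bases that place each label in the same component are connected by at most $Cr$ exchanges; that is, $f(r)=O(r)$.
\end{theorem}
\begin{proof}
The components can be treated one after another, and their ranks sum to $r$. So we may assume that $M$ is connected. One exchange per label makes the two underlying bases equal, after which Lemma~\ref{lem:transpose} gives a bound of $O(r^2)$. We may therefore assume that $r$ exceeds any given constant.

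Choose a minimal restriction of $M$ of rank $r$, and apply Lemma~\ref{lem:hub} to it. With at most $r$ exchanges each, we turn the two labeled bases into $(B,\lambda)$ and $(B,\mu)$. We now pass from $\lambda$ to $\mu$ inside the restriction, in four phases. Let $m=|B\setminus A|$ be the number of cells.

\paragraph{Phase~1: Separating the labels.}
Let $J$ be the set of cells whose current label is placed in the hub by $\mu$. Exactly $|J|$ hub elements carry a label that $\mu$ places in a cell. Match them with $J$ and apply Lemma~\ref{lem:tour} with $I=B\setminus A$. After at most $17m+2K$ exchanges, the hub carries the correct set of labels.

\paragraph{Phase~2: Forming blocks.}
Let $q\geq 0$ be the largest integer with $Kq^3\leq m$. Divide the first $Kq^3$ cells, in the order of Lemma~\ref{lem:tour}, into $q^3$ \emph{blocks} of $K$ consecutive cells. Since $q\leq(r/K)^{1/3}$, the number of remaining cells is less than
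\[
K(3q^2+3q+1)=O\bigl(r^{2/3}\log^{1/3}r\bigr).
\]
Give each remaining cell its correct label by one transposition with another cell. By (H2) and (H3), $F(B)$ has diameter $O(\log r)$. So this phase takes $o(r)$ exchanges by Lemma~\ref{lem:transpose}.

\paragraph{Phase~3: Routing through the hub.}
Write $[q]=\{1,\ldots,q\}$. Index the blocks by $(i,j,k)\in[q]^3$, and their cells by $(p,i,j,k)\in[K]\times[q]^3$. A \emph{line} is the union of $q$ blocks that agree in two of their three indices. For each of the three directions, the lines partition the cells of the blocks. For large $r$, a line has
\[
Kq\leq K^{2/3}r^{1/3}\leq\sqrt r\leq|A|
\]
cells.

Consider a line $W$ and a permutation $\sigma$ of $W$. We can move the label of $v$ to $\sigma(v)$, for all $v\in W$, as follows. Fix an injection $\zeta:W\rightarrow A$. First transpose $v$ and $\zeta(v)$ for all $v\in W$, and then transpose $\sigma(v)$ and $\zeta(v)$ for all $v\in W$. We perform each of these two rounds block by block, at a cost of at most $19K$ exchanges per block by Lemma~\ref{lem:tour}. This takes at most $38|W|$ exchanges. The hub gets its own labels back, possibly in a different order, and the cells outside $W$ are not affected.

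It remains to realize the permutation that sends each label in the blocks to its correct cell. Apply Lemma~\ref{lem:route} to it, with $(p,i)$ as the first coordinate and $(j,k)$ as the second. The middle factor permutes the pairs $(j,k)$ for each fixed $(p,i)$, and we apply Lemma~\ref{lem:route} to each of these permutations. Altogether we obtain five factors, which change only $(p,i)$, only $j$, only $k$, only $j$, and only $(p,i)$, respectively. Each factor maps every line of one direction to itself, so it can be realized with at most $38Kq^3\leq 38m$ exchanges. After at most $190m$ exchanges, all cells carry their correct labels.

\paragraph{Phase~4: Sorting the hub.}
At most $|A|$ transpositions within the hub put its labels in place. Each takes at most 9 exchanges by (H2) and Lemma~\ref{lem:transpose}.

\medskip
Since $m+|A|=r$, the total number of exchanges is at most $2r+207m+9|A|+o(r)\leq 209r+o(r)$.
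\end{proof}

\section{Distance}
\label{sec:distance}

\subsection{Approximation}

The lower bound in Lemma~\ref{lem:connector} turns out to be tight up to a constant factor for every pair of labelings. To find a small connector, we use the 2-approximation algorithm of Agrawal, Klein, and Ravi~\cite{AKR95} for the Steiner forest problem: given a graph and pairs of vertices, find a smallest edge set that connects each pair.

\begin{theorem}\label{thm:approx}
Let $\lambda$ and $\mu$ be labelings of a basis $B$, and let $s$ be the minimum size of a connector for them. Then
\[
s\leq\dist\bigl((B,\lambda),(B,\mu)\bigr)\leq Cs .
\]
Moreover, given an independence oracle for $M$, the distance between any two labeled bases can be approximated within a constant factor in polynomial time.
\end{theorem}
\begin{proof}
The first inequality is Lemma~\ref{lem:connector}. For the second, let $U$ be a minimum connector. The two labelings agree outside $U$, and they place each remaining label in the same component of $M[B,U]$. This minor has rank at most $s$, so Theorem~\ref{thm:main} applies.

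Now let $(B,\lambda)$ and $(B',\mu')$ be arbitrary labeled bases at distance $d$. We can test whether $d$ is finite by computing the components of $F(B)$, so assume that it is. Let $\delta=|B\setminus B'|\leq d$. Perform $\delta$ exchanges that turn $(B',\mu')$ into some $(B,\mu)$, and let $d'$ be the distance between $(B,\lambda)$ and $(B,\mu)$. Then $d\leq\delta+d'$ and $d'\leq d+\delta\leq 2d$.

Compute a 2-approximate Steiner forest in $F(B)$ for the pairs $\{\lambda^{-1}(i),\mu^{-1}(i)\}$, and let $t$ be its number of edges. The endpoints of these edges form a connector, so $s\leq 2t$. A spanning forest of a minimum connector is a feasible solution, so $t\leq 2s\leq 2d'\leq 4d$. Consequently,
$d\leq\delta+2Ct\leq(1+8C)d$, and we output $\delta+2Ct$.
\end{proof}

\subsection{Hardness}

Given a connected simple graph $G$ and a set $Z$ of at least two vertices, let $\tau(G,Z)$ be the minimum number of edges of a subtree that contains $Z$. There is a constant $\gamma>1$ such that it is NP-hard to approximate $\tau(G,Z)$ within a factor of $\gamma$. This follows from the result of Bern and Plassmann~\cite{BP89} for edge lengths 1 and 2, by subdividing the edges of length 2, together with~\cite{ALMSS98}.

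\begin{theorem}\label{thm:hard}
There is a constant $\gamma'>1$ such that it is NP-hard to approximate the distance between two labelings of a basis of a binary matroid within a factor of $\gamma'$.
\end{theorem}
\begin{proof}
Let $G$ have $n$ vertices, and put $\tau=\tau(G,Z)$ and $L=3n^3$. Replace every edge of $G$ by a path with $2L$ edges. The resulting graph $F$ is bipartite; let $B$ be the color class that contains the vertices of $G$. Let $M$ be the binary matroid represented by the identity matrix, with columns indexed by $B$, followed by the biadjacency matrix of $F$. Then $F(B)=F$. Let $\lambda$ be any labeling of $B$, let $\mu$ arise from $\lambda$ by permuting the labels of $Z$ in a single cycle, and let $d$ be the distance between $(B,\lambda)$ and $(B,\mu)$.

Every connector contains a subtree of $F$ that contains $Z$ and has all its leaves in $Z$. This tree is a subdivision of a subtree of $G$, so it has at least $2L\tau$ edges. By Lemma~\ref{lem:connector}, $d\geq 2L\tau$.

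For an upper bound, take an optimal subtree of $G$ and process its $\tau$ edges one by one. For each edge, apply Lemma~\ref{lem:shorten} $L-1$ times to the corresponding path, so that its endpoints get a common neighbor. No element outside this path is adjacent to its interior. By Lemma~\ref{lem:pivot}(a), all such elements keep their neighborhoods throughout, so the paths do not interfere with each other.

The vertices of $G$ are not involved in these exchanges, and any two elements of $Z$ are now at distance less than $2n$. By Lemma~\ref{lem:transpose}, at most $6n^2$ exchanges permute the labels of $Z$ as required. Finally, undo the $(L-1)\tau$ initial exchanges in reverse order. Hence
\[
2L\tau\leq d\leq 2L\tau+6n^2\leq 2L\tau\,(1+1/n),
\]
and the theorem holds for any $\gamma'$ with $1<\gamma'<\gamma$.
\end{proof}

\section{Conclusions}
\label{sec:conclusion}

Labels increase the worst-case number of exchanges in a matroid by only a constant factor. We have not tried to optimize this factor. For connected matroids, our bounds are $2r-1$ and $209r+o(r)$, and it would be interesting to find the correct leading constant.

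Theorem~\ref{thm:approx} approximates the value of the distance, but it does not construct a sequence of exchanges. The only step in the proof of Theorem~\ref{thm:main} that we do not know how to carry out in polynomial time is the choice of a large circuit or cocircuit. Can a sequence of $O(r)$ exchanges be found in polynomial time in every matroid?

Finally, the proof of Theorem~\ref{thm:hard} uses the fact that every bipartite graph is a fundamental graph of a binary matroid. It does not apply to graphic matroids, and we leave open the complexity of computing the distance between two edge-labeled spanning trees of a graph.

\begin{thebibliography}{99}\itemsep 0pt

\bibitem{AV88}
A.~Aggarwal and J.~S. Vitter.
The input/output complexity of sorting and related problems.
\emph{Commun. ACM}, 31(9):1116--1127, 1988.

\bibitem{AKR95}
A.~Agrawal, P.~Klein, and R.~Ravi.
When trees collide: An approximation algorithm for the generalized Steiner problem on networks.
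\emph{SIAM J. Comput.}, 24(3):440--456, 1995.

\bibitem{ALMSS98}
S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy.
Proof verification and the hardness of approximation problems.
\emph{J. ACM}, 45(3):501--555, 1998.

\bibitem{Benes65}
V.~E. Bene\v{s}.
\emph{Mathematical Theory of Connecting Networks and Telephone Traffic}.
Academic Press, 1965.

\bibitem{BMS24}
K.~B\'erczi, B.~M\'atrav\"olgyi, and T.~Schwarcz.
Reconfiguration of basis pairs in regular matroids.
In \emph{Proc. 56th STOC}, 2024. arXiv:2311.07130.

\bibitem{BP89}
M.~Bern and P.~Plassmann.
The Steiner problem with edge lengths 1 and 2.
\emph{Inform. Process. Lett.}, 32(4):171--176, 1989.

\bibitem{BCGMW07}
P.~Bose, J.~Czyzowicz, Z.~Gao, P.~Morin, and D.~R. Wood.
Simultaneous diagonal flips in plane triangulations.
\emph{J. Graph Theory}, 54(4):307--330, 2007.

\bibitem{BLPV18}
P.~Bose, A.~Lubiw, V.~Pathak, and S.~Verdonschot.
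Flipping edge-labelled triangulations.
\emph{Comput. Geom.}, 68:309--326, 2018.

\bibitem{GHNPU03}
J.~Galtier, F.~Hurtado, M.~Noy, S.~P\'erennes, and J.~Urrutia.
Simultaneous edge flipping in triangulations.
\emph{Internat. J. Comput. Geom. Appl.}, 13(2):113--133, 2003.

\bibitem{HHMR03}
C.~Hernando, F.~Hurtado, M.~Mora, and E.~Rivera-Campo.
Grafos de \'arboles etiquetados y grafos de \'arboles geom\'etricos etiquetados.
In \emph{Proc. X Encuentros de Geometr\'{\i}a Computacional}, 2003.

\bibitem{KW91}
D.~J. Kleitman and D.~B. West.
Spanning trees with many leaves.
\emph{SIAM J. Discrete Math.}, 4(1):99--106, 1991.

\bibitem{LO01}
M.~Lemos and J.~Oxley.
A sharp bound on the size of a connected matroid.
\emph{Trans. Amer. Math. Soc.}, 353(10):4039--4056, 2001.

\bibitem{LMW19}
A.~Lubiw, Z.~Mas\'arov\'a, and U.~Wagner.
A proof of the orbit conjecture for flipping edge-labelled triangulations.
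\emph{Discrete Comput. Geom.}, 61(4):880--898, 2019.

\bibitem{LP16}
A.~Lubiw and V.~Pathak.
Reconfiguring ordered bases of a matroid.
arXiv:1612.00958, 2016.

\bibitem{MR85}
G.~L. Miller and J.~H. Reif.
Parallel tree contraction and its application.
In \emph{Proc. 26th FOCS}, pages 478--489, 1985.

\bibitem{NPTZ20}
T.~L. Nichols, A.~Pilz, C.~D. T\'oth, and A.~N. Zehmakan.
Transition operations over plane trees.
\emph{Discrete Math.}, 343(8):111929, 2020. arXiv:1810.02839.

\bibitem{Oxley11}
J.~Oxley.
\emph{Matroid Theory}.
Oxford University Press, 2nd edition, 2011.

\bibitem{STT92}
D.~D. Sleator, R.~E. Tarjan, and W.~P. Thurston.
Short encodings of evolving structures.
\emph{SIAM J. Discrete Math.}, 5(3):428--450, 1992.

\end{thebibliography}

\end{document}
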